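\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Ergodic automorphisms and the ends of\\ contractible covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fundamental group at infinity of a contractible open manifold that
non-trivially covers another manifold. The main result determines which
profinite groups occur in dimensions $n\geq6$: they are exactly the superperfect
ones that admit an ergodic automorphism. The obstruction applies to arbitrary
ends and extends Wright's theorem beyond the pro-monomorphic case. It shows, for
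example, that if the fundamental group at infinity of the universal cover of a
closed aspherical manifold has one non-trivial finite quotient, then it maps
onto every finite power of some finite simple group.
\end{abstract}

\section{Introduction}

A contractible open manifold need not be the universal cover of any manifold
other than itself. Myers \cite{My} proved this for Whitehead's $3$--manifold,
and the standard general obstruction is due to Wright.

\begin{theorem}[From \cite{Wr}]\label{wright}
Let $W^n$ ($n\geq3$) be a contractible open manifold that non-trivially covers
another manifold. If $\pi_1(\varepsilon(W^n))$ is pro-monomorphic, then $W^n$ is
simply connected at infinity.
\end{theorem}

Here $\pi_1(\varepsilon(W^n))$ is the inverse sequence of fundamental groups of
neighborhoods of infinity. It is \emph{pro-monomorphic} if it is equivalent to a
sequence of injections. Full definitions are given in Sections \ref{groups} and
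\ref{ends}.

\begin{remark}
Further obstructions in dimension $3$ appear in \cite{TW}. Theorem \ref{wright}
is reproved, and sharpened for non-manifolds, in \cite{GG}. In \cite{GGM} the
hypothesis on the end is replaced by one on the covering transformation.
\end{remark}

The ends studied by Guilbault in \cite{Gu}, and by Guilbault and Tinsley in
\cite{GT}, are of the opposite kind. Their sequences consist of surjections, so
Theorem \ref{wright} applies to them only when they are stable. Some of these
ends do belong to covering spaces, as Davis's examples \cite{Da} show. Guilbault
closes \cite{Gu} by pointing out how little is known about the ends of universal
covers of closed aspherical manifolds. Geoghegan and Guilbault \cite{GG} ask,
more generally, what the fundamental group at infinity of a covering space can
be.

We answer this last question completely, in high dimensions, for sequences of
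finite groups. Up to equivalence, such a sequence is the same thing as a
countably based profinite group.

\medskip\noindent\textbf{Main Covering Theorem}\quad\emph{Let $P$ be a countably
based profinite group and let $n\geq6$. There is a contractible open
$n$--manifold which non-trivially covers another manifold and has fundamental
group at infinity $P$ if and only if both of the following hold:}
\begin{enumerate}
\item \emph{$P$ is superperfect, and}
\item \emph{$P$ admits an automorphism that is ergodic for Haar measure.}
\end{enumerate}

Condition 1 is the usual consequence of duality. By itself it is enough to make
$P$ the fundamental group at infinity of some contractible manifold (Remark
\ref{plain}). Condition 2 is therefore exactly what being a covering space adds.

The necessity of Condition 2 is a special case of a result that makes no
assumption about the end. Let $U$ be a connected neighborhood of infinity and
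$\rho\colon\pi_1(U)\to Q$ a homomorphism to any group. We say that $\rho$
\emph{kills} a loop in $U$ if the conjugacy class of the loop lies in
$\ker\rho$. We call $\rho$ \emph{essential} if there are loops arbitrarily far
out that it does not kill. A homeomorphism $g$ carries $\rho$ to a homomorphism
$g\rho$ on $\pi_1(gU)$.

\medskip\noindent\textbf{Independence Theorem}\quad\emph{Let $t\neq1$ be a
covering transformation of a contractible open manifold $W^n$ ($n\geq3$), and
let $\rho$ be essential. Then every neighborhood of infinity contains a loop
which is killed by $t^i\rho$ for all $i\geq1$, but not by $\rho$.}
\medskip

This contains Theorem \ref{wright}. It also gives the following restriction,
which holds in particular for the universal cover of every closed aspherical
manifold. It may be compared with Farrell's theorem \cite{Fa} that, for finitely
presented $G$ with an element of infinite order, $H^2(G;\Z_2G)$ has dimension
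$0$, $1$ or $\infty$.

\begin{corollary}\label{powers}
Let $W^n$ ($n\geq3$) be a contractible open manifold that non-trivially covers
another manifold, and suppose its end admits an essential homomorphism to a
finite group. Then there is a non-abelian finite simple group $S$ such that
$\pi_1(\varepsilon(W^n))$ maps onto $S^k$ for every $k$. In particular,
$\pi_1(\varepsilon(W^n))$ cannot be represented by groups with a bounded number
of generators.
\end{corollary}

The word ``finite'' cannot be dropped from the hypothesis; see Example
\ref{thompson}.

The obstruction is proved in Section \ref{obstruction}. The argument is short,
and it builds on Wright's Orbit and Ratchet Lemmas \cite{Wr}. Most of our work
(Sections \ref{outline}--\ref{manifold}) goes into the converse, where a
manifold and a covering transformation must be built from an abstract
automorphism. There we use Kitchens' finiteness theorem for group shifts
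\cite{Ki}, and Kervaire's method \cite{Ke} of making acyclic complexes from
superperfect groups.

Two limitations should be stated. The manifolds we construct cover non-compact
manifolds. And we do not settle the question, raised in \cite{Gu}, of whether
the universal cover of a closed aspherical manifold must be semistable at
infinity. We return to both points in Section \ref{questions}.

\section{Inverse sequences and profinite groups}\label{groups}

Two inverse sequences of groups $\{G_k\}$ and $\{Q_j\}$ are
\emph{pro-equivalent} if, after passing to subsequences, there are homomorphisms
\[
Q_0\leftarrow G_0\leftarrow Q_1\leftarrow G_1\leftarrow Q_2\leftarrow\cdots
\]
in which each composite of two consecutive arrows is a bonding map. A sequence
is \emph{semistable}, \emph{pro-monomorphic} or \emph{pro-trivial} if it is
pro-equivalent to a sequence of surjections, of injections, or of trivial
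groups, respectively. We will use the following criterion.

\begin{lemma}\label{ladder}
Suppose that for each $j$ we are given epimorphisms $h_j\colon G_k\to Q_j$, for
all large $k$, which commute with the bonding maps of $\{G_k\}$. Suppose that,
for large $k$, $h_j$ is the composite of $h_{j+1}$ with $Q_{j+1}\to Q_j$.
Finally, suppose that for each $k$ there are $l$, $k'$ and a homomorphism
$f\colon Q_l\to G_k$ such that $f\circ h_l$ is the bonding map $G_{k'}\to G_k$.
Then $\{G_k\}$ and $\{Q_j\}$ are pro-equivalent.
\end{lemma}

\begin{proof}
Start with $j$ and $k$ such that $h_j$ is defined on $G_k$, and choose $l$, $k'$
and $f$. We are free to increase $l$ and then $k'$. So we may assume that $l>j$,
that $k'>k$, and that $h_j\circ f\circ h_l$ agrees on $G_{k'}$ with $h_l$
followed by $Q_l\to Q_j$. Since $h_l$ is onto, $h_j\circ f$ is the bonding map
$Q_l\to Q_j$. Now repeat with $(l,k')$ in place of $(j,k)$.
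\end{proof}

A group $E$ is \emph{perfect} if $H_1(E)=0$, and \emph{superperfect} if
$H_1(E)=H_2(E)=0$. Equivalently, $E$ is superperfect if, for each central
extension $R\to\overline R$, every homomorphism $E\to\overline R$ lifts uniquely
to $R$. Each perfect group $F$ has a \emph{universal central extension}, which
is superperfect \cite[Section 5]{Mi} and is finite when $F$ is finite. By unique
lifting, it depends functorially on $F$. We write $Z(R)$ for the center of $R$.

\begin{lemma}\label{perfect}
\begin{enumerate}
\item Two homomorphisms from a perfect group to $R$ which agree modulo $Z(R)$
are equal.
\item If $E$ is perfect and $H\leq E$ satisfies $H\cdot Z(E)=E$, then $H=E$.
\item The colimit of any diagram of superperfect groups is superperfect.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the ratio of the two maps is a homomorphism to the abelian group $Z(R)$.
In (2), $E=[E,E]=[H,H]$. For (3), a homomorphism from the colimit to
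$\overline R$ lifts uniquely on each group of the diagram. By uniqueness these
lifts are compatible, so they define a unique lift on the colimit.
\end{proof}

All profinite groups in this paper are countably based, and all maps defined on
them are continuous. Such a group $P$ has a neighborhood basis at the identity
$P=K_0\supset K_1\supset\cdots$ consisting of open normal subgroups. We identify
$P$ with the pro-equivalence class of $\{P/K_j\}$. We call $P$
\emph{superperfect} if the sequences $\{H_1(P/K_j)\}$ and $\{H_2(P/K_j)\}$ are
pro-trivial. In that case every finite quotient of $P$ is perfect.

\begin{lemma}\label{lift}
If $P$ is a superperfect profinite group and $R$ is a finite group, then every
homomorphism $P\to R/Z(R)$ lifts to $R$.
\end{lemma}

\begin{proof}
The homomorphism factors through some $P/K_j$. The obstruction to lifting lies
in $H^2(P/K_j;Z(R))=\operatorname{Hom}(H_2(P/K_j),Z(R))$, and it vanishes once
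$j$ is sufficiently increased.
\end{proof}

An automorphism of a compact group is ergodic for Haar measure if and only if no
non-trivial irreducible representation has a finite orbit under it
\cite[Section 1]{Sc}. Irreducible representations of a profinite group have open
kernels. Hence \emph{an automorphism $\tau$ of $P$ is ergodic if and only if $P$
has no proper open normal subgroup $K$ with $\tau(K)=K$}. This is the only form
of ergodicity we use.

\section{Ends of contractible manifolds: background}\label{ends}

Manifolds are topological, and \emph{open} means non-compact and without
boundary. A \emph{neighborhood of infinity} is an open set with compact
complement. A contractible open manifold $W^n$ with $n\geq2$ is one ended, so it
has a cofinal sequence $U_0\supset U_1\supset\cdots$ of connected neighborhoods
of infinity. Basepoints along a proper ray $r$ give an inverse sequence
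$\{\pi_1(U_k)\}$, whose pro-equivalence class is denoted
$\pi_1(\varepsilon(W^n))$. If this sequence is semistable, then all proper rays
are properly homotopic, so the choice of $r$ does not matter
\cite[Chapter 16]{Ge}. Sequences of finite groups are semistable.

We say that $\pi_1(\varepsilon(W^n))$ \emph{maps onto} $Q$ if some homomorphism
$\pi_1(U)\to Q$ remains surjective on every smaller connected neighborhood of
infinity.

\begin{lemma}\label{duality}
Let $W^n$ be a contractible open manifold. If $n\geq3$, then
$\{H_1(\pi_1U_k)\}$ is pro-trivial. If $n\geq4$, so is $\{H_2(\pi_1U_k)\}$.
\end{lemma}

\begin{proof}
For compact $C$ and $1\leq i\leq n-2$ there are natural isomorphisms
\[
H_i(W-C)\cong H_{i+1}(W,W-C)\cong\check H^{n-i-1}(C).
\]
Each compact set contracts in a larger one, so $\{H_i(U_k)\}$ is pro-trivial.
For $i\leq2$ the map $H_i(U_k)\to H_i(\pi_1U_k)$ is onto.
\end{proof}

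A group of covering transformations of a contractible manifold has finite
cohomological dimension, and so is torsion free. Thus $W^n$ non-trivially covers
another manifold if and only if it admits an infinite cyclic group of covering
transformations.

\section{Covering transformations and the Independence Theorem}\label{obstruction}

Throughout this section $W=W^n$ is a contractible open manifold with $n\geq3$,
and $t\neq1$ is a covering transformation. Let
$q\colon W\to N=W/\langle t\rangle$ be the projection.

\begin{lemma}\label{connected}
The manifold $N$ is one ended, and the preimage in $W$ of each connected
neighborhood of infinity in $N$ is connected.
\end{lemma}

\begin{proof}
For $m\geq1$ the manifold $W/\langle t^m\rangle$ is homotopy equivalent to a
circle. By duality its groups $H^0_c$ and $H^1_c$ with $\Z_2$ coefficients
vanish, so it is non-compact and one ended.

Let $U\subset N$ be a connected neighborhood of infinity. If
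$\pi_1(U)\to\langle t\rangle$ is not onto, its image lies in
$\langle t^p\rangle$ for some prime $p$. The preimage of $U$ in
$W/\langle t^p\rangle$ is then a neighborhood of infinity with $p$ unbounded
components, a contradiction.
\end{proof}

The next lemma is a form of Wright's Orbit Lemma; compare \cite{Wr} and
\cite{GGM}.

\begin{lemma}\label{push}
For each compact $C\subset W$ there is a neighborhood of infinity
$U\subset W-C$ in which every loop is freely homotopic, in $W-C$, to a loop
missing $\bigcup_{i\in\Z}t^iC$.
\end{lemma}

\begin{proof}
Choose a connected neighborhood of infinity $N_1\subset N-q(C)$, and a
neighborhood of infinity $N_2$ whose closure lies in $N_1$. Put
$W_i=q^{-1}(N_i)$. By Lemma \ref{connected}, $W_1$ is connected.

Let $O\subset W$ be a connected open set with compact closure which meets $W_2$
and whose translates cover $W-W_2$. Let $O^*$ be the union of the finitely many
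translates of $O$ that meet $O$. The closure of $O^*\cap W_2$ is a compact
subset of $W_1$, so it lies in a compact path connected set $A\subset W_1$. Let
$L$ be a compact set in which $O^*\cup A$ contracts. Only finitely many
translates of $L$ meet $C$. Choose $U$ to miss them and $C$.

Subdivide a loop in $U$ into paths, each lying in $W_2$ or in a translate
$t^iO$. Any translate that is used meets $U$, so $t^iL\cap C=\emptyset$. If a
subdivision point is not in $W_2$, both adjacent paths lie in translates of $O$.
Join the point to $W_2$ inside one of these translates, and insert the joining
path followed by its reverse.

The loop is now a product of paths with endpoints in $W_2$. Each lies either in
$W_2$ or in some $t^iO^*$ with $t^iL\cap C=\emptyset$. A path of the second kind
is homotopic in $t^iL$, with endpoints fixed, to a path in $t^iA$. After these
replacements the loop lies in $W_1$, which misses every translate of $C$.
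\end{proof}

\begin{proof}[Proof of the Independence Theorem]
Let $C$ be any compact set so large that $W-C$ lies in the domain of $\rho$.
Since $\rho$ is essential, Lemma \ref{push} gives a loop $\gamma$ which misses
every translate of $C$ and is not killed by $\rho$.

This loop lies in the domain of each $t^i\rho$. A contraction of $\gamma$ in $W$
meets only finitely many translates of $C$, so all but finitely many $t^i\rho$
kill $\gamma$. Let $m$ be the largest integer for which $t^m\rho$ does not. Then
$t^{-m}\gamma$ misses $C$, is killed by $t^i\rho$ for every $i\geq1$, and is not
killed by $\rho$.
\end{proof}

\begin{remark}
Theorem \ref{wright} follows. If the end is pro-monomorphic, there is a
connected neighborhood of infinity $U$ with this property: for every
neighborhood of infinity $U'$, all sufficiently distant loops that contract in
$U$ also contract in $U'$. The same is then true of $tU$. Take $\rho$ to be the
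identity of $\pi_1(U)$. Distant loops killed by $t\rho$ are killed by $\rho$, so
$\rho$ is not essential. Hence all distant loops contract in $U$, and therefore
in $U'$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{powers}]
The images of the groups $\pi_1(U_k)$ under the given homomorphism decrease, so
they stabilize at a non-trivial finite group. By Lemma \ref{duality} this group
is perfect, and so it has a non-abelian simple quotient $S$. We obtain a
homomorphism $\rho$ to $S$ which is onto on every small connected neighborhood
of infinity.

On every sufficiently small such neighborhood, $t\rho,\dots,t^k\rho$ are
epimorphisms to $S$. Their kernels are pairwise distinct by the Independence
Theorem. Epimorphisms to a non-abelian simple group with distinct kernels are
jointly onto the product. Thus $\pi_1(\varepsilon(W))$ maps onto $S^k$.

If $\pi_1(\varepsilon(W))$ were represented by groups with $d$ generators, then
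each $S^k$ would have $d$ generators. This is impossible when $k>|S|^d$.
\end{proof}

We can now prove one direction of the Main Covering Theorem.

\begin{theorem}\label{necessary}
Suppose $W^n$ ($n\geq4$) non-trivially covers another manifold and
$\pi_1(\varepsilon(W^n))$ is a profinite group $P$. Then $P$ is superperfect,
and each non-trivial covering transformation induces an ergodic automorphism of
$P$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{duality}. Since the end is semistable, $t\circ
r$ is properly homotopic to the base ray $r$. Together with such a homotopy, $t$
induces an automorphism $\tau$ of $P$.

An open normal subgroup $K$ determines a homomorphism $\rho_K$ to $P/K$, which
is defined and onto on all small connected neighborhoods of infinity. The
homomorphisms $\rho_{\tau(K)}$ and $t\rho_K$ kill the same distant loops. If
$\tau(K)=K$, the Independence Theorem shows that $\rho_K$ is not essential.
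Hence $K=P$.
\end{proof}

\begin{example}\label{sl2}
For primes $p\geq5$ the group $SL_2(\mathbb F_p)$ is superperfect. Hence so is
\[
P=\prod_{p\geq5}SL_2(\mathbb F_p)^{\mu_p},\qquad \mu_p\in\{0,1,2,\dots,\infty\}.
\]
Exactly $\mu_p$ open normal subgroups have quotient $PSL_2(\mathbb F_p)$. If
$0<\mu_p<\infty$, their intersection is a proper open subgroup invariant under
every automorphism. If each $\mu_p$ is $0$ or $\infty$, shifting the factors is
ergodic. So, for $n\geq6$, $P$ belongs to a contractible covering space if and
only if every $\mu_p$ is $0$ or $\infty$. All of these sequences are perfectly
semistable in the sense of \cite{Gu}.
\end{example}

\section{Proof of the Main Covering Theorem: an outline}\label{outline}

For the rest of the proof, $P$ is a superperfect profinite group and $\tau$ is
an ergodic automorphism of $P$.

The loops in the proof of the Independence Theorem are detected by only finitely
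many translates of $\rho$. Algebraically, they give finitely supported elements
when $P$ is mapped into $(P/K_j)^{\Z}$ by the powers of $\tau$. We reverse this
process. In Section \ref{support} ergodicity supplies many finitely supported
elements, and we organize them into finite superperfect groups $E_j(I)$, indexed
by a level $j$ and an interval $I\subset\Z$.

In Section \ref{complex} we attach loops representing these groups at the
lattice points of a half-plane. Adding cells of dimensions $2$ and $3$ gives a
contractible complex $Y$ on which $\Z$ acts by horizontal translation.

Section \ref{manifold} contains the main step. The fundamental group at infinity
of $Y$ maps onto $P$, and we must show that there is no kernel. Elements with
disjoint supports commute, and this forces the kernel to be central.
Superperfectness of $P$ then removes it. The required manifold is the boundary of
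a regular neighborhood of $Y$.

\section{Obtaining finite groups with bounded support}\label{support}

Let $P_j$ be the image of the homomorphism
\[
P\to(P/K_j)^{\Z},\qquad x\mapsto\big(\tau^{-i}(x)K_j\big)_{i\in\Z}.
\]
It is a closed subgroup, and $\tau$ acts on it as the shift to the right. By
ergodicity, $P_j$ has no proper open normal subgroup invariant under $\tau$.
Note that $P_0$ is trivial.

The \emph{support} of $x\in P_j$ is $\{i\mid x_i\neq1\}$. Elements with disjoint
supports commute, and the projection $P_{j+1}\to P_j$ does not enlarge supports.
An \emph{interval} $I$ is a non-empty finite set of consecutive integers, and
$|I|$ is its cardinality.

The following fact is essentially due to Kitchens \cite{Ki}; see also \cite{Wi}.
We include a proof.

\begin{lemma}\label{cut}
For each $j$ there is an integer $\ell_j\geq1$ with the following property.
Given $x\in P_j$ and $a\in\Z$, there is $y\in P_j$ with $y_i=x_i$ for $i\leq a$
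and $y_i=1$ for $i\geq a+\ell_j$.
\end{lemma}

\begin{proof}
The subgroups
\[
A_m=\{x_1\mid x\in P_j,\ x_i=1\text{ for }-m<i\leq0\},\qquad m\geq1,
\]
of the finite group $P/K_j$ decrease with $m$. Fix $m$ beyond which they are
constant. By compactness, each element of $A_m$ is the coordinate $x_1$ of some
$x\in P_j$ supported in $[1,\infty)$.

Let $H$ be the open normal subgroup of elements that are trivial on $(-m,0]$.
Given $x\in H$, we can clear its coordinates $1,2,3,\dots$ in turn, by
multiplying by elements supported in $[1,\infty),[2,\infty),[3,\infty),\dots$.
The resulting infinite product converges. Hence $x=x^+x^-$, where $x^+\in P_j$
is supported in $[1,\infty)$ and $x^-\in P_j$ is supported in $(-\infty,-m]$.

Let $D$ be the normal subgroup of elements whose support is bounded below. By
the last paragraph, the open normal subgroup $DH$ is generated by $D$ and the
elements supported in $(-\infty,-m]$. So $\tau^{-1}(DH)\subset DH$, and equality
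holds because the two groups have the same finite index. Therefore $DH=P_j$.

The finitely many cosets of $H$ thus have representatives in $D$, all supported
in $[-c,\infty)$ for some $c\geq0$. Every $x\in P_j$ can be written
$x=d\,x^+x^-$ with $d$ one of these representatives. Then $x^-$ agrees with $x$
on $(-\infty,-c-1]$ and is trivial on $[0,\infty)$. By shift invariance,
$\ell_j=c+1$ has the required property.
\end{proof}

Any larger integer also works, so we assume $\ell_0\leq\ell_1\leq\cdots$. For an
interval $I$ we define three finite groups:
\begin{itemize}
\item $M_j(I)$ is the normal subgroup of $P_j$ consisting of the elements
supported in $I$,
\item $F_j(I)$ is the last term of the derived series of $M_j(I)$, and
\item $E_j(I)$ is the universal central extension of the perfect group $F_j(I)$.
\end{itemize}
By functoriality there are homomorphisms $E_j(I)\to E_j(I')$ for $I\subset I'$,
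homomorphisms $E_{j+1}(I)\to E_j(I)$, and isomorphisms
$\tau\colon E_j(I)\to E_j(I+1)$. They commute with one another and with the maps
$E_j(I)\to P_j$.

\begin{lemma}\label{generate}
\begin{enumerate}
\item If $|I|\geq\ell_j$, then $E_j(I)$ is generated by the images of the groups
$E_j(I')$ with $I'\subset I$ and $|I'|=\ell_j$.
\item Let $J=[a,b]$ and $J'=[a-\ell_j,b+\ell_j]$, and let $Q_j(J)$ be the image
of $P_j$ in $(P/K_j)^J$. Then $E_j(J')\to Q_j(J)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x$ is supported in $I=[a,b]$ and $|I|>\ell_j$. Lemma \ref{cut}
gives $y$ supported in $[a,a+\ell_j-1]$ with $y_a=x_a$, so $y^{-1}x$ is
supported in $[a+1,b]$. By induction, $M_j(I)$ is the product of the normal
subgroups $M_j(I')$.

The product of the groups $F_j(I')$ is perfect and normal. The quotient of
$M_j(I)$ by it is a product of solvable normal subgroups, and so is solvable.
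Hence this product equals $F_j(I)$. Now apply Lemma \ref{perfect}(2).

(2) Given $x\in P_j$, apply Lemma \ref{cut} at $b$ to obtain $y$. Apply it again
to $y$ at $a-\ell_j$ to obtain $z$. Then $z^{-1}y$ is supported in $J'$ and
agrees with $x$ on $J$. So $M_j(J')$ maps onto $Q_j(J)$. Since $Q_j(J)$ is a
finite quotient of $P$, it is perfect. Therefore $F_j(J')$ also maps onto it.
\end{proof}

For $m\geq\ell_j$, let $\Pi_j(m)$ be the colimit of the groups $E_j(I)$, taken
over all intervals with $|I|\leq m$ and the inclusions between them. It has the
following properties.
\begin{itemize}
\item It is superperfect, by Lemma \ref{perfect}(3).
\item It is generated by the images of the $E_j(I)$ with $|I|=\ell_j$, by Lemma
\ref{generate}(1).
\item It carries an automorphism $\tau$ and an equivariant homomorphism to
$P_j$.
\item The group $\Pi_j(m)\rtimes_\tau\langle t\rangle$ is finitely presented,
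since the diagram has finitely many groups and arrows up to translation.
\end{itemize}
Put $m_j=4\ell_j+j+1$ and define
\[
\Gamma_j=\Pi_j(m_j)\rtimes\langle t\rangle,\qquad
\Lambda_j=\Pi_j(m_{j+1})\rtimes\langle t\rangle.
\]
The natural maps form a diagram
\[
\Gamma_0\twoheadrightarrow\Lambda_0\leftarrow\Gamma_1\twoheadrightarrow
\Lambda_1\leftarrow\Gamma_2\twoheadrightarrow\Lambda_2\leftarrow\cdots
\]
in which every arrow fixes $t$, and $\Gamma_0=\Lambda_0=\langle t\rangle$.

\section{Obtaining a contractible complex}\label{complex}

Each complex in this section comes with a homomorphism from its fundamental
group onto $\langle t\rangle$. A tilde denotes the corresponding infinite cyclic
cover. All $2$--cells are attached along edge paths.

\begin{lemma}\label{blocks}
There are finite complexes $B_j$ and $V_j$ of dimension at most $3$ such that:
\begin{enumerate}
\item $\pi_1(B_j)=\Gamma_j$, and $B_j$ has one vertex, one edge representing
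$t$, and one further edge for each element of $E_j([0,\ell_j-1])$;
\item $V_j$ is obtained by joining the $t$--circles of $B_j$ and $B_{j+1}$ with
an annulus $S^1\times[j,j+1]$, and then attaching cells of dimensions $2$ and
$3$;
\item $\pi_1(V_j)=\Lambda_j$, and the inclusions of $B_j$ and $B_{j+1}$ induce
the maps in the diagram above; and
\item $\widetilde B_j$ and $\widetilde V_j$ are acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a finite presentation complex for $\Gamma_j$ on the stated
generators. Then $\pi_1(\widetilde X)=\Pi_j(m_j)$ is perfect. The cellular
chains relative to the $t$--line $\R$ therefore give an exact sequence of
$\Z[t^{\pm1}]$--modules
\[
0\to H_2(\widetilde X)\to C_2(\widetilde X)\to C_1(\widetilde X,\R)\to0.
\]
So $H_2(\widetilde X)$ is finitely generated and stably free. After wedging on
finitely many $2$--spheres, we may assume it is free. Since
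$H_2(\Pi_j(m_j))=0$, Hopf's theorem shows that every class is spherical.
Attaching $3$--cells along a basis gives $B_j$.

Next let $X_0=B_j\cup(S^1\times[j,j+1])\cup B_{j+1}$. Its infinite cyclic cover
is acyclic. The map $\pi_1(X_0)\to\Lambda_j$ is an epimorphism of finitely
presented groups, so finitely many $2$--cells kill its kernel. Call the
resulting complex $X_1$. The only reduced homology of $\widetilde X_1$ is $H_2$,
which is free on the new cells. It is spherical because $\Pi_j(m_{j+1})$ is
superperfect. Attaching $3$--cells along a basis gives $V_j$.
\end{proof}

Let $B=V_0\cup_{B_1}V_1\cup_{B_2}V_2\cup\cdots$, and let $Y=\widetilde B$.

\begin{lemma}\label{acyclic}
The complex $Y$ is contractible, and $H^*_c(Y)=0$.
\end{lemma}

\begin{proof}
We have $\pi_1(V_0)=\langle t\rangle$, and each $\Gamma_j\to\Lambda_j$ is onto.
By van Kampen's theorem and induction,
$\pi_1(V_0\cup\dots\cup V_j)=\langle t\rangle$. So $Y$ is simply connected. It
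is acyclic by the Mayer--Vietoris sequence, and hence contractible.

The chain complex of the pair
$(\widetilde V_0\cup\dots\cup\widetilde V_j,\widetilde B_{j+1})$ is a finite
acyclic complex of finitely generated free $\Z[t^{\pm1}]$--modules, so it is
chain contractible. Its dual is the complex of compactly supported cochains of
the pair, which is therefore acyclic. The compactly supported cochain complex of
$Y$ is the increasing union of these duals.
\end{proof}

The annuli lift to a half-plane $\R\times[0,\infty)\subset Y$, tiled by unit
squares. The vertices of $Y$ are the lattice points $(i,j)$ of this half-plane.
Every edge outside the half-plane is a loop, which we call a \emph{petal}. The
petals of \emph{level} $j$ are indexed by the pairs $s=(I,e)$ with $|I|=\ell_j$
and $e\in E_j(I)$. The petal $s$ is attached at $(\min I,j)$, and we write
$\bar s\in P_j$ for the image of $e$.

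Since $\ell_j\leq\ell_{j+1}\leq m_{j+1}$, Lemma \ref{generate}(1) gives the
following.
\begin{itemize}
\item[$(*)$] In $\pi_1(\widetilde V_j)=\Pi_j(m_{j+1})$, a petal $s=(I,e)$ of
level $j+1$ is a product of petals of level $j$ whose intervals lie in $I$. The
product of their images in $P_j$ is the image of $\bar s$.
\end{itemize}

\section{Obtaining the covering space}\label{manifold}

Let $Y_k$ consist of the vertices $(i,j)$ with $\max(|i|,j)\geq k$, together
with all edges and $2$--cells whose vertices are all of this kind. The groups
$G_k=\pi_1(Y_k)$, based along a ray in the half-plane, represent the fundamental
group at infinity of $Y$ \cite[Chapter 16]{Ge}.

The part of the half-plane lying in $Y_k$ is contractible and contains every
vertex of $Y_k$. So $G_k$ is generated by the petals in $Y_k$, with one relation
for each remaining $2$--cell of $Y_k$. The bonding maps send each petal to
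itself.

\begin{proposition}\label{end}
The sequences $\{G_k\}$ and $\{P/K_j\}$ are pro-equivalent.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{ladder}.

\medskip\noindent\textbf{Step 1}\quad\emph{The epimorphisms $h_j$.}

If $s$ is a petal of level at least $j$, let $h_j(s)\in P/K_j$ be the coordinate
at $0$ of the image of $\bar s$ in $P_j$. If $s$ has level less than $j$, let
$h_j(s)=1$.

For $j'\geq j$, this assignment respects every $2$--cell of $\widetilde V_{j'}$,
because there it is induced by the homomorphism
$\pi_1(\widetilde V_{j'})\to P_{j'}\to P/K_j$. The other $2$--cells involve only
petals of level at most $j$, and only finitely many of those petals have
$h_j(s)\neq1$. So all but finitely many $2$--cells are respected. Thus $h_j$
defines a homomorphism $G_k\to P/K_j$ for all large $k$.

Similarly, $h_{j+1}$ reduces to $h_j$ on all but finitely many petals, and hence
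on $G_k$ for large $k$. If $j'\geq\max(j,k)$, then all petals of level $j'$ lie
in $Y_k$. By Lemma \ref{generate}, applied with $J=\{0\}$, their values under
$h_j$ generate $P/K_j$. So $h_j$ is onto.

\medskip\noindent\textbf{Step 2}\quad\emph{Petals with distant intervals are
trivial.}

Fix $k$ for the rest of the proof. Each petal contracts in a finite subcomplex
of the $2$--skeleton of $Y$, and all but finitely many translates of that
subcomplex lie in $Y_k$. So at each level, all but finitely many petals are
trivial in $G_k$.

Choose $a\geq0$ so that the petals of level $k$ whose intervals miss $[-a,a]$
are trivial in $G_k$. By $(*)$ and induction, the same holds at every level
$j\geq k$, with the same $a$.

\medskip\noindent\textbf{Step 3}\quad\emph{The kernel is central.}

Fix $j\geq\max(k,2a)$, and put
\[
J=[-a-\ell_j,\,a+\ell_j],\qquad J'=[-a-2\ell_j,\,a+2\ell_j].
\]
Then $|J'|\leq m_j$, so there is a homomorphism
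\[
\theta\colon E_j(J')\to\Pi_j(m_j)=\pi_1(\widetilde B_j)\to G_k.
\]
Let $R\leq G_k$ be the subgroup generated by the petals of level $j$. By Step 2,
any such petal that is non-trivial has its interval in $J$. Together with Lemma
\ref{generate}(1), this shows that $R$ is the image of $E_j(J')$, and also the
image of $E_j(J)$. In particular $R$ is finite.

Write $Q=Q_j(J)$, and suppose $e\in E_j(J')$ maps trivially to $Q$. Its image in
$P_j$ has support disjoint from $J$, and so commutes with $F_j(J)$. Therefore
the natural map $E_j(J)\to E_j(J')$ and its conjugate by $e$ agree modulo the
center. By Lemma \ref{perfect}(1) they are equal. It follows that
$\theta(e)\in Z(R)$. By Lemma \ref{generate}(2), $\theta$ induces a homomorphism
\[
\bar\theta\colon Q\to R/Z(R).
\]

For a petal $s$ of level at least $j$, let $s_Q$ be the image of $\bar s$ in
$Q$. We claim that
\begin{equation}\label{modcenter}
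s\in R\quad\text{and}\quad s\,Z(R)=\bar\theta(s_Q).
\end{equation}
Suppose first that $s=(I,e)$ has level $j$. If $I\subset J'$, this is the
definition of $\bar\theta$. Otherwise $I$ misses $J$, so $s=1$ in $G_k$ and
$s_Q=1$. For higher levels the claim follows from $(*)$ by induction.

\medskip\noindent\textbf{Step 4}\quad\emph{The map $f$.}

By Lemma \ref{lift}, the composite $P\to Q\to R/Z(R)$ lifts to a homomorphism
$P\to R$. Choose $l\geq j$ so that this lift and the map $P\to Q$ both factor
through $P/K_l$. Let $f\colon P/K_l\to R\leq G_k$ be the induced map.

Let $s$ be a petal of level $j'\geq l$, and choose $x\in P$ with image $\bar s$
in $P_{j'}$. Then $h_l(s)=xK_l$, and $x$ has image $s_Q$ in $Q$. By
\eqref{modcenter}, $f(h_l(s))$ and $s$ agree modulo $Z(R)$. For a fixed interval
$I$, the maps
\[
e\mapsto(I,e)\qquad\text{and}\qquad e\mapsto f\big(h_l(I,e)\big)
\]
are homomorphisms from the perfect group $E_{j'}(I)$ to $R$. By Lemma
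\ref{perfect}(1) they are equal. So $f(h_l(s))=s$ for every petal of level at
least $l$.

Finally, choose $k'\geq k$ so large that $h_l$ is defined on $G_{k'}$, and that
every petal in $Y_{k'}$ of level less than $l$ is trivial in $G_k$. This is
possible by Step 2. Those petals also have $h_l(s)=1$. Thus $f\circ h_l$ agrees
with the bonding map $G_{k'}\to G_k$ on every generator, and Lemma \ref{ladder}
applies.
\end{proof}

\begin{proof}[Proof of the Main Covering Theorem]
Necessity is Theorem \ref{necessary}. For sufficiency, use simplicial
approximation on the finite pieces of $B$ to replace it by a proper homotopy
equivalent, locally finite simplicial complex of dimension at most $3$. This
does not change the proper homotopy type of $Y$.

Since $n+1\geq7$, we may embed $B$ as a closed subpolyhedron of $\R^{n+1}$. Let
$T$ be a regular neighborhood of $B$ (see \cite{RS}), and put
\[
W^n=\partial\widetilde T.
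\]
Then $W^n$ is an open manifold and an infinite cyclic cover of $\partial T$.

The manifold $\widetilde T$ is the mapping cylinder of a proper map
$p\colon W\to Y$. For an open set $U\subset Y$, let $T_U$ be the part of this
cylinder over $U$. Then $T_U$ deformation retracts to $U$, and $T_U-U$
deformation retracts to $p^{-1}(U)$. Since $Y$ has codimension at least $4$,
general position shows that $p^{-1}(U)\to U$ induces a bijection on components
and an isomorphism on their fundamental groups. Taking $U=Y$ shows that $W$ is
simply connected. Taking neighborhoods of infinity, Proposition \ref{end} gives
$\pi_1(\varepsilon(W))=P$.

By duality and Lemma \ref{acyclic},
\[
H_i(\widetilde T,W)\cong H^{n+1-i}_c(\widetilde T)\cong H_c^{n+1-i}(Y)=0
\]
for all $i$. Since $\widetilde T$ is contractible, $W$ is acyclic. Hence $W$ is
contractible.
\end{proof}

\begin{remark}\label{plain}
Condition 1 alone gives a contractible open $n$--manifold, for each $n\geq6$,
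with fundamental group at infinity $P$. Let $E_j$ be the universal central
extension of $P/K_j$. By Lemmas \ref{ladder}--\ref{lift}, $\{E_j\}$ is
pro-equivalent to $\{P/K_j\}$. Now repeat Section \ref{complex} with $t$
omitted, with arcs in place of annuli, and with $\Gamma_j=\Lambda_j=E_j$. The
subcomplex $V_j\cup V_{j+1}\cup\cdots$ has fundamental group $E_j$, and the
complex is thickened as above. So every superperfect $P$ without an ergodic
automorphism yields contractible manifolds that cover only themselves.
\end{remark}

\begin{example}\label{thompson}
Corollary \ref{powers} fails without a finite quotient. Let $S$ be Thompson's
group $V$. It is infinite, simple, finitely presented and acyclic \cite{SW}. The
groups $S^k$ have a bounded number of generators \cite{WW}.

Let $P=S^{\Z}$ with $\tau$ the shift. For $j\geq1$ let $K_j$ be the subgroup of
elements that are trivial on $[-j,j]$. Lemma \ref{cut} holds with $\ell_j=2j+1$,
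by truncation. Each $M_j(I)$ and each $Q_j(J)$ is a finite power of $S$, and so
is finitely presented and superperfect. We may therefore take
$E_j(I)=F_j(I)=M_j(I)$, and the lift in Step 4 already exists on $Q$. The rest
of the construction is unchanged.

For each $n\geq6$ we obtain a contractible $n$--manifold that non-trivially
covers another manifold and has fundamental group at infinity
$S\leftarrow S^2\leftarrow S^3\leftarrow\cdots$.
\end{example}

\section{Questions}\label{questions}

Our examples cover homotopy circles. Can the universal cover of a \emph{closed}
aspherical manifold have a non-trivial profinite fundamental group at infinity?
In Davis's examples the groups are free products with more and more factors, and
we do not know whether cocompactness forces such behavior. In particular, can
the universal cover of a closed aspherical manifold be like Example
\ref{thompson}, with a non-trivial fundamental group at infinity represented by
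groups with boundedly many generators?

The necessary conditions in the Main Covering Theorem hold for $n\geq4$, while
the construction needs $n\geq6$. Are the conditions sufficient when $n=5$? It
would also be good to have a converse to the Independence Theorem for sequences
of infinite groups. The descending chain argument in Lemma \ref{cut} is not
available there.

Finally, the Independence Theorem applies to ends that are not semistable, but
it does not exclude them. Guilbault's question \cite{Gu} of whether the
universal cover of a closed aspherical manifold is always semistable at infinity
remains open.

\end{document}
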